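# A short proof of the Fomin–Jansen–Pilipczuk kernelization theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fomin, Jansen and Pilipczuk proved three general theorems giving polynomial kernels parameterized by vertex cover. They concern vertex deletion, largest induced subgraphs and vertex partitions. We prove all three, with the original hypotheses and bounds, from one short lemma. Its proof counts neighbourhood patterns and swaps one vertex for another, and it uses no outside results. The main observation is that all three problems are partition problems once different parts may obey different constraints. An independent appendix shortens the same authors' kernel for clique minors and improves it from $O(x^4)$ to $O(x^2)$ vertices, where $x$ is the size of the vertex cover.

## 1. The theorem

Graphs are finite and simple, and $\mathrm{vc}(H)$ is the vertex cover number of $H$. We write $W+v$ and $W-v$ for adding and removing an element. Parts of a partition may be empty. A *kernel* is a polynomial-time algorithm that returns an equivalent instance whose size is bounded in terms of the parameter.

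A *property* $\Pi$ is an isomorphism-closed class of graphs, not necessarily decidable. A member of $\Pi$ is *vertex-minimal* if none of its proper induced subgraphs is in $\Pi$. A *$\Pi$-obstruction* in a graph $G$ is a vertex set that induces a vertex-minimal member of $\Pi$. A vertex set is *$\Pi$-free* if none of its subsets induces a member of $\Pi$, or equivalently if it contains no $\Pi$-obstruction.

**Definition** ([1, Definition 3]). A property $\Pi$ is *characterized by $c$ adjacencies* if for every $H\in\Pi$ and $v\in V(H)$ there is a set $D\subseteq V(H)-v$ with $|D|\le c$ such that every graph obtained from $H$ by adding or removing edges between $v$ and vertices outside $D$ is in $\Pi$. We call $D$ a *certificate* for $v$ in $H$.

In every problem below, the input includes a graph $G$ and a vertex cover $X$ of $G$. The parameter is $x=|X|$.

**Theorem 1** (Fomin, Jansen and Pilipczuk [1, Theorems 2–4]). *Let $\Pi$ be characterized by $c$ adjacencies. Let $p:\mathbb N\to\mathbb N$ be a non-decreasing polynomial such that $|V(H)|\le p(\mathrm{vc}(H))$ for every vertex-minimal $H\in\Pi$.*

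**(A) Deletion.** *Suppose every graph in $\Pi$ has an edge. Deciding, given $k\ge1$, whether $V(G)$ can be made $\Pi$-free by deleting at most $k$ vertices has a kernel with $O((x+p(x))\,x^c)$ vertices.*

**(B) Largest induced subgraph.** *Suppose $|V(H)|\le p(\mathrm{vc}(H))$ for all $H\in\Pi$. Deciding, given $k\ge1$, whether $G$ has an induced subgraph in $\Pi$ with at least $k$ vertices has a kernel with $O(p(x)\,x^c)$ vertices.*

**(C) Partition.** *For fixed $q\ge1$, deciding whether $V(G)$ can be partitioned into $q$ sets that are $\Pi$-free has a kernel with $O(p(x)\,x^{qc})$ vertices.*

## 2. Previous proofs and what is new

**Previous proofs.** The proof in [1] builds on the marking rules of [2, 3]. It marks representatives for every small neighbourhood pattern and discards all unmarked vertices outside $X$ at once. Correctness rests on two separate exchange lemmas.

- Lemma 1 of [1] moves a member of $\Pi$ into the reduced graph through a sequence of vertex sets, maintaining four invariants. Two further arguments derive (A) and (B) from it.
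- Lemma 2 of [1] reinserts the discarded vertices through a sequence of partitions. It gives (C).

Jansen and de Kroon [4] extended (A) to properties characterized by low-rank adjacencies, which gives a second proof of (A). That proof keeps disjoint bases of incidence vectors over $\mathbb F_2$ and chooses an obstruction with the fewest discarded vertices. It needs further lemmas to pass from the definition above to the rank condition. Oostveen and van Leeuwen [5] obtained streaming versions of (A)–(C), relying on the correctness proofs in [1]. I know of no other proofs of Theorem 1.

**What is new.** The proof below makes two changes.

1. *The three problems become one.* We let each part of a partition have its own forbidden property. The deletion budget is then such a constraint: a set has at most $k$ vertices exactly when it avoids the property "has $k+1$ vertices". This property is characterized by **zero** adjacencies, so it costs nothing in the exponent. Problem (B) is the complement of a partition problem with one part. Hence Lemma 1 of [1] and the two arguments built on it are no longer needed.

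2. *Nothing is marked.* We delete one vertex at a time, provided all its neighbourhood patterns are common. The proof then compares only $G$ with $G-v$, so one swap suffices. It needs no sequence of partially repaired solutions, no minimization over discarded vertices and no linear algebra.

The neighbourhood patterns, the swap and the idea of taking a union of certificates come from [1]. Deleting one irrelevant vertex at a time is standard practice. Partitions with one part of bounded size have been kernelized before, under a different parameter [6]. The contribution here is Lemma 2 below, together with the observation that it contains all of Theorem 1 with no loss in the bounds. I do not reprove the low-rank extension of [4] or the lower bounds of [1].

## 3. The proof

Given properties $\Pi_1,\dots,\Pi_q$ with $q\ge1$, call a graph *splittable* if its vertex set has a partition $V_1,\dots,V_q$ in which each $V_i$ is $\Pi_i$-free. Induced subgraphs of splittable graphs are splittable.

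**Lemma 2.** *Let $G$ have a vertex cover $X$ of size $x$. For each $i$, suppose that $\Pi_i$ is characterized by $c_i$ adjacencies and that every $\Pi_i$-obstruction in $G$ has at most $s_i$ vertices. Put $d=\sum_i c_i$ and $s=\sum_i s_i$.*

*From $G,X,d,s$ alone one can compute, in polynomial time for fixed $d$, an induced subgraph $G'$ that contains $X$, has at most $x+s(2x+1)^d$ vertices, and is splittable if and only if $G$ is.*

**Proof.** Let $I=V(G)\setminus X$. A *cell* is a set of the form
$$\{u\in I: N(u)\cap D=T\},\qquad T\subseteq D\subseteq X,\quad |D|\le d .$$
A cell is specified by $d$ conditions, each of which is "adjacent to $y$" or "not adjacent to $y$" for some $y\in X$, or is void. So there are at most $(2x+1)^d$ cells. Apply the following rule, always taking cells in the current graph.

> **While some $v\in I$ lies in no cell of size at most $s$, delete $v$.**

This takes polynomial time. At the end, $I$ is covered by cells of size at most $s$, which gives the size bound. Deleting $v$ preserves the hypotheses of the lemma. It therefore remains to show that if the rule applies to $v$ and $G-v$ is splittable, then so is $G$.

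Let $V_1,\dots,V_q$ split $G-v$, and suppose that $v$ cannot be added to any part. Then each $V_i+v$ contains a $\Pi_i$-obstruction $P_i$, and $v\in P_i$. Let $D_i$ be a certificate for $v$ in $G[P_i]$.

The vertices of $I$ with the same neighbours as $v$ in $X\cap\bigcup_i D_i$ form a cell containing $v$. This cell has more than $s\ge|\bigcup_i P_i|$ vertices, so it contains a vertex $u\notin\bigcup_i P_i$. In particular $u\ne v$, so $u\in V_j$ for some $j$.

Neither $u$ nor $v$ has a neighbour outside $X$, so they have the same neighbours in all of $D_j$. Replacing $v$ by $u$ in $G[P_j]$ thus changes only adjacencies to vertices outside the certificate, and $G[P_j-v+u]\in\Pi_j$. But $P_j-v+u\subseteq V_j$, which is $\Pi_j$-free. This is a contradiction. ∎

**Proof of Theorem 1.** Every induced subgraph of $G$ has vertex cover number at most $x$, so every $\Pi$-obstruction in $G$ has at most $p(x)$ vertices. In each case we replace $G$ by the graph $G'$ of Lemma 2.

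**(A)** If $k\ge x$, return a fixed yes-instance, since $G-X$ has no edges. Otherwise let $\Pi_1=\Pi$, and let $\Pi_2$ be the class of all graphs on $k+1$ vertices. The yes-instances are exactly the splittable graphs, with $V_2$ as the deleted set. Since $c_2=0$ and $s_2=k+1\le x$, the lemma applies with $d=c$ and $s\le p(x)+x$.

**(B)** Use one part, and let $\Pi_1$ consist of the members of $\Pi$ with at least $k$ vertices. Changing edges does not change the number of vertices, so $\Pi_1$ is characterized by $c$ adjacencies. By the hypothesis of (B), its obstructions in $G$ have at most $p(x)$ vertices. The no-instances are exactly the splittable graphs, and the lemma applies with $d=c$ and $s=p(x)$. To bound the size of the output, replace $k$ by $\min(k,|V(G')|+1)$.

**(C)** Take $\Pi_1=\dots=\Pi_q=\Pi$. The lemma applies with $d=qc$ and $s=q\,p(x)$.

Substituting into $x+s(2x+1)^d$ gives the stated bounds, except that in (B) and (C) the additive term $x$ may fail to be absorbed when $c=0$ or $p\equiv0$. If $c=0$, membership in $\Pi$ depends only on the number of vertices, since the vertices can be rewired one after another. If $p\equiv0$, only the empty set can be an obstruction. In both cases the answer does not depend on the edges. So we first erase all edges and take $X=\emptyset$, which removes the additive term. ∎

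**Remark.** The common formulation hides no extra work. For (A) alone, the correctness argument reads as follows. If a set $S$ solves $G-v$ but not $G$, take an obstruction $P$ in $G-S$; it must contain $v$. Swap $v$ for a vertex of $I\setminus(P\cup S)$ that agrees with $v$ on its certificate. This produces a member of $\Pi$ in $G-v-S$, a contradiction.

## 4. A by-product

Lemma 2 also allows deletion and partition to be combined, with a different property for each part.

**Corollary 3.** *Fix properties $\Pi_1,\dots,\Pi_q$, where $\Pi_i$ satisfies the hypotheses of Theorem 1(A) with constant $c_i$ and polynomial $p_i$. Deciding whether $G$ can be made splittable by deleting at most $k$ vertices has a kernel with*
$$O\Big(\big(x+\textstyle\sum_i p_i(x)\big)\,x^{c_1+\dots+c_q}\Big)$$
*vertices.*

**Proof.** If $k\ge x$, the answer is yes. Otherwise add one more part, whose forbidden property is "has $k+1$ vertices", and apply Lemma 2. ∎

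For example, taking every $\Pi_i=\{K_2\}$ gives a kernel with $O(x^{q+1})$ vertices for deletion to a $q$-colourable graph. Already for $q=3$ this lies outside Theorem 1(A), because non-3-colourability is not characterized by boundedly many adjacencies [1, Section 3.1].

## Appendix. Clique minors

This appendix is independent of the proof above. Theorem 5 of [1] uses three reduction rules and a bound on the size of minor models to obtain a kernel with $O(x^4)$ vertices for testing for a $K_t$ minor. One rule gives a quadratic bound, which I have not seen stated before.

We match vertices outside $X$ to pairs in $X$, as Bodlaender, Jansen and Kratsch [2] did for paths and cycles. We then take a minimal violator of Hall's condition, as in crown reductions [7]. The only tools are bipartite matching and Hall's theorem: a finite family of finite sets has distinct representatives unless some $m$ of the sets have fewer than $m$ elements in their union.

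**Theorem 4.** *Deciding whether $G$ has a $K_t$ minor, with $t$ part of the input, has a kernel with $O(x^2)$ vertices.*

**Proof.** Recall that a $K_t$ minor is given by $t$ disjoint, nonempty, connected and pairwise adjacent *branch sets*. Let $I=V(G)\setminus X$. Call $B\subseteq I$ *matchable* if one can assign a two-element subset of $N(b)$ to each $b\in B$, using no pair twice. This can be tested by bipartite matching.

Suppose $|I|>\binom x2$. Then $I$ is not matchable, and by dropping vertices greedily we find a minimal unmatchable set $B\subseteq I$. Let $F$ be the set of pairs in $X$ that have a common neighbour in $B$. Hall's theorem and minimality give $|F|<|B|$. Let $H$ be $G-B$ with all pairs in $F$ made edges. For every $b\in B$, the set $N_G(b)$ is a clique in $H$.

Choose $v\in B$ of maximum degree. The set $B-v$ is matchable and has at least $|F|$ elements, so its assignment uses every pair in $F$. Contract each $b\in B-v$ into one member of its pair. This shows that $H$, together with $v$ joined to $N_G(v)$, is a minor of $G$. If $\deg v\ge t-1$, this minor contains $K_t$, and we return a fixed yes-instance.

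Otherwise replace $G$ by its minor $H$, which has fewer vertices and still has vertex cover $X$. To see that this is safe, take branch sets of a $K_t$ minor in $G$. A vertex $b\in B$ has degree less than $t-1$, so it is not a branch set by itself. If it lies in a branch set, it therefore has a neighbour $y'\in X$ in that set.

Now remove $B$ from the branch sets. They remain nonempty. They remain connected in $H$, since a path through $b$ can be shortcut in the clique $N_G(b)$. They remain pairwise adjacent, since an edge $by$ to another branch set can be replaced by $y'y$. So $H$ has a $K_t$ minor.

Repeat until the graph has at most $x+\binom x2$ vertices. Finally, cap $t$ at one more than the number of remaining vertices. ∎
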